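\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{IntroTheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\p}{\pi^{ab}_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frob}{\mathrm{Frob}}

\begin{document}

\title{Higher class field theory from one fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
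We give a short proof of the main theorem of Wiesend's class field theory for regular arithmetic schemes, including Kerz's result on the divisibility of the connected component. One induction on the dimension shows that a $\QZ$-valued function on the closed points is a Galois character as soon as it is one on every curve. No bound on the order of its values is assumed, so this step replaces both the weak existence theorem and the finiteness theorem of the earlier proofs.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $X$ be an \emph{arithmetic scheme}. In this note that means an integral, regular, separated scheme which is flat and of finite type over $\Z$. Class field theory asks for a presentation of $\p(X)$ by local generators and global relations. In dimension one the answer is classical: $\p(X)$ is the group of connected components of an idele class group $C(X)$.

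In higher dimension a first answer, following work of Parshin and Bloch, was given by Kato and Saito \cite{KS} by means of Milnor $K$-theory. Wiesend \cite{W1,W2} discovered that it is enough to glue the classical class groups of all curves on $X$. This yields a topological group $C(X)$ with a reciprocity map $\rho:C(X)\to\p(X)$, both recalled in Section~\ref{SecClass}. His arguments were completed by Kerz and Schmidt \cite{KeSch} and made more direct by Kerz \cite{Kerz}, who added the last assertion of the following theorem. See \cite{Sz} for an exposition.

\begin{IntroTheo}
Let $X$ be an arithmetic scheme and let $C(X)^0$ be the identity component of $C(X)$. Then
\[
0\lr C(X)^0 \lr C(X) \stackrel{\rho}{\lr} \p (X) \lr 0
\]
is exact, and $\p(X)$ carries the quotient topology. If $X$ is proper over an open subscheme of $\Spec\cO_F$ for a number field $F$, then $C(X)^0$ is the maximal divisible subgroup of $C(X)$.
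\end{IntroTheo}

The proofs in \cite{KeSch} and \cite{Kerz} first construct the covering attached to an open subgroup $U\le C(X)$ under the assumption that $C(X)/U$ has finite exponent. A separate finiteness theorem, which is the hardest step, then removes the assumption. In \cite[Section 8]{Kerz} it rests on the case already treated, on the construction of Bloch points, and on a comparison of Dirichlet densities.

We replace both steps by the following argument. Fibre $X$ in curves over a base $W$ and let $\chi$ be an $\ell$-primary character of $C(X)$, possibly of infinite order. After an \'etale base change and the subtraction of a Galois character, $\chi$ vanishes on a section and on one closed fibre $X_{w_0}$, where the choice of $w_0\in W[1/\ell]$ is arbitrary. If $\chi$ is non-zero on another fibre $X_w$, some multiple of it has order exactly $\ell$ there. But finitely many sections suffice to detect characters of order $\ell$, and they do so at every $w$ which has the same Frobenius as $w_0$ in a suitable covering of $W$. It follows that $\chi$ vanishes on all these fibres. Finally, vanishing on one Frobenius class already forces $\chi$ to be a Galois character. A second simplification is that divisibility of the connected component, proved separately in \cite[Section 5]{Kerz}, follows in a few lines from the exact sequence.

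The results we quote are classical and are stated in Section~1. We need no Chebotarev theorem in higher dimension, no Bertini theorem over finite fields, no resolution of singularities and no class field theory of higher local rings. The case of Katz--Lang finiteness that we use is proved in Section~\ref{SecFin}.

Several ideas are taken from earlier work. The induction along curve fibrations is Wiesend's, and so is the idea of controlling the fibres over a Chebotarev set and then passing to other points along horizontal curves. Functions on closed points serve as gluing data in Drinfeld's version of the method \cite{Dr}; see also \cite[Section 7.1]{Ked} for rank one. Section~2 is a variant of Bloch's argument with Hilbert irreducibility \cite{Bloch}. The detection of ramification by tangent directions in Section~3 is due to Drinfeld \cite{Dr}, and Section~\ref{SecFin} follows Katz and Lang \cite{KL}. What we believe to be new are the proofs of Theorem~\ref{Ex} and Theorem~\ref{Div}. A reader who knows the subject may read Definition~\ref{Adm} and Proposition~\ref{Split} and then go directly to these two proofs.

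\section{Background Material}

\subsection{Notation}\mbox{}\\
A \emph{global curve} is an integral regular separated scheme of dimension one and of finite type over $\Z$. It is \emph{horizontal} if it is flat over $\Z$ and \emph{vertical} otherwise. A \emph{curve on $X$} is an integral closed subscheme $Z\subset X$ of dimension one. Its normalization $\tilde Z$ is a global curve. We write $|X|$ for the set of closed points.

For an abelian topological group $A$ let $A^0$ be its identity component, $A[n]$ its $n$-torsion, and $A^\vee$ the group of homomorphisms $A\to\QZ$ with open kernel. For a connected scheme $T$ of finite type over $\Z$ we put
\[
H(T)=\p(T)^\vee
\]
and call the elements of this torsion group the \emph{characters} of $T$. Thus $H(T)[n]=H^1(T,\Z/n)$. For an \'etale morphism $X'\to X$ of arithmetic schemes the map $\pi_1(X')\to\pi_1(X)$ has open image, and for an open immersion it is surjective.

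\subsection{Algebraic Geometry}\mbox{}\\
By an \emph{elementary fibration} we mean a morphism $\pi:X\to W$ of arithmetic schemes together with a section $s$, such that $X$ is obtained from a smooth projective curve over $W$ with geometrically connected fibres by removing a closed subscheme which is finite \'etale over $W$.

\begin{prop}[Artin]\label{ElFib}
If $X$ is an arithmetic scheme with $\dim X>1$, there are an \'etale morphism $X'\to X$ and an elementary fibration $X'\to W$.
\end{prop}

\begin{proof}
Compare \cite[XI 3.3]{SGA4}. As $\kk(X)$ has characteristic zero, it is the function field of a smooth projective geometrically connected curve over a subfield, and every reduced finite subscheme of that curve is \'etale. Spread out, and make an \'etale base change to obtain a section.
\end{proof}

Given an elementary fibration and a connected $W$-scheme $T$ of finite type, put
\[
K(T)=\ker[\,s^*:H(X\times_WT)\lr H(T)\,].
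\]

\begin{prop}[Base change]\label{BC}
For each $n\ge1$ there is a locally constant \'etale sheaf of finite groups $\cK_n$ on $W[1/n]$ such that $K(T)[n]=H^0(T,\cK_n)$, functorially in $T$ over $W[1/n]$.
\end{prop}

\begin{proof}
Over $W[1/n]$ the sheaf $\cK_n=R^1\pi_*\Z/n$ is finite and locally constant, and its formation commutes with base change \cite[XIII \S2]{SGA1}. Now use the Leray spectral sequence, the equality $\pi_*\Z/n=\Z/n$ and the section.
\end{proof}

\begin{prop}[Purity, {\cite[X 3.1]{SGA1}}]\label{Purity}
A finite surjective morphism from a normal integral scheme to an arithmetic scheme is \'etale if it is unramified at all points of codimension at most one.
\end{prop}

\subsection{One-dimensional class field theory}\mbox{}\\
For a global curve $D$ let $D_\infty$ be the finite set of places of $\kk(D)$, archimedean ones included, which are not points of $D$. Put
\[
I(D)=\bigoplus_{x\in|D|}\Z\cdot 1_x\ \oplus\bigoplus_{v\in D_\infty}\kk(D)_v^\times,
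\qquad C(D)=\mathrm{coker}[\,\kk(D)^\times\to I(D)\,].
\]
Artin's reciprocity map $\rho_D:C(D)\to\p(D)$ is continuous and sends $1_x$ to $\Frob_x$.

\begin{prop}[{\cite{AT}}]\label{CFT}\mbox{}
\begin{enumerate}
\item[\rm(i)] Composition with $\rho_D$ is a bijection $H(D)\to C(D)^\vee$.
\item[\rm(ii)] If $D$ is horizontal, $C(D)/C(D)^0$ is compact.
\item[\rm(iii)] If $D$ is vertical of characteristic $p$, the degree zero part of $C(D)$ has a pro-$p$ subgroup of finite index.
\end{enumerate}
\end{prop}

The subgroup in (iii) is the image of the principal units at the places in $D_\infty$.

\subsection{The theorems of Chebotarev and Hilbert}

\begin{prop}[Chebotarev, {\cite[Chapter 6]{FJ}}]\label{Cheb}
Let $D$ be a global curve and $G$ a finite quotient of $\pi_1(D)$. Every conjugacy class of $G$ is the Frobenius class of some $x\in|D|$. If $D$ is horizontal, $x$ can be chosen so that $\kk(x)$ is a prime field.
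\end{prop}

\begin{prop}[Hilbert, {\cite[\S\S3.3--3.4]{Serre}}]\label{Hilb}
Let $Y\to\mathbb{A}^m_\Q$ be an \'etale morphism of finite type with $Y$ integral, and let $N\ge1$. There is a point $a\in(N\Z)^m$ over which the fibre of $Y$ is the spectrum of a field.
\end{prop}

\section{Bloch's approximation lemma}

\begin{prop}\label{Approx}
Let $X$ be an affine arithmetic scheme which is smooth over $\Z$, let $G$ be a finite quotient of $\pi_1(X)$ and let $S\subset|X|$ be finite. There is a locally closed horizontal global curve $D\subset X$ such that $S\subset D$ and $\pi_1(D)\to G$ is surjective.
\end{prop}

\begin{proof}
We may assume $S\ne\emptyset$. Put $m=\dim X-1$ and let $p_x$ be the characteristic of $\kk(x)$. The Chinese remainder theorem gives functions $t_1,\dots,t_m$ on $X$ such that $p_x,t_1,\dots,t_m$ generate the maximal ideal of $\cO_{X,x}$ for every $x\in S$. Then $t:X\to\mathbb{A}^m_\Z$ is \'etale on an open set $V$ containing $S$.

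Let $Y\to V$ be the connected covering with group $G$. Apply Proposition~\ref{Hilb} to $Y_\Q\to\mathbb{A}^m_\Q$ with $N=\prod_{x\in S}p_x$, and let $D\subset V$ be defined by $t=a$. Then $S\subset D$. The schemes $D$ and $Y\times_VD$ are \'etale over $\Z$, and the generic fibre of each is one point. Hence both are connected.
\end{proof}

\begin{coro}\label{Det}
A character $\psi$ of an arithmetic scheme or of a global curve is determined by the values $\psi(x):=\psi(\Frob_x)$ at the closed points of any dense open subscheme.
\end{coro}

\begin{proof}
For global curves this follows from Proposition~\ref{Cheb}. A non-zero character of an arithmetic scheme stays non-zero on every dense smooth affine open subscheme, and by Proposition~\ref{Approx} on some global curve in it.
\end{proof}

\section{Splitting properties}

\noindent From now on we regard characters as functions on closed points. For a morphism $f:T\to X$ of schemes of finite type over $\Z$ and any function $\chi:|X|\to\QZ$ define
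\[
(f^*\chi)(y)=[\kk(y):\kk(f(y))]\cdot\chi(f(y)).
\]
On characters this is the usual pullback. In this section $X$ is an arithmetic scheme.

\begin{defi}\label{Adm}
A function $\chi:|X|\to\QZ$ is \emph{admissible} if $f^*\chi$ is a character for every morphism $f$ from a global curve to $X$.
\end{defi}

It is enough to test this on the morphisms $\tilde Z\to X$ for the curves $Z$ on $X$, because every $f$ factors through one of these or through a closed point. Admissible functions form a group which contains $H(X)$. Admissibility is preserved by pullback and by composition with endomorphisms of $\QZ$.

\subsection{Extension}

\begin{lem}[cf.\ {\cite[Lemma A.6]{Dr}}]\label{Germ}
Let $U\subset X$ be dense and open, let $x\in|X|$ and let $t_1,\dots,t_d$ be a regular system of parameters at $x$. There is a curve on $X$ which meets $U$ and has $x$ as a regular point, and on which $t_1$ has order one and $t_2,\dots,t_d$ have order at least two at $x$.
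\end{lem}

\begin{proof}
Choose $h\ne0$ in $\cO_{X,x}$ vanishing on $X\setminus U$. Suppose $d\ge2$. The elements $t_d-t_1^k$ with $k\ge2$ generate primes of height one. These primes are distinct, since a prime containing two of the elements contains $t_1$ and $t_d$. So one of them does not contain $h$. The quotient by it is regular with parameters $t_1,\dots,t_{d-1}$. Repeating this we reach a discrete valuation ring in which $h\neq0$, and the closure of its spectrum in $X$ is the required curve.
\end{proof}

The next proposition corresponds to \cite[Proposition 7.1]{Kerz}; see also \cite{KeSch2}.

\begin{prop}[Extension]\label{Ext}
An admissible function $\chi$ on $X$ which is a character on a dense open subscheme $U$ is a character.
\end{prop}

\begin{proof}
Put $\psi=\chi|_U\in H(U)$ and let $Y\to X$ be the normalization of $X$ in the cyclic covering of $U$ defined by $\psi$.

\medskip\noindent
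{\bf Claim.} $Y\to X$ is unramified at every regular closed point $y$ of $Y$.

\medskip
Let $x$ be the image of $y$ and let $t_1,\dots,t_d$ be regular parameters at $x$. Fix $i$. By Lemma~\ref{Germ} there is a curve $Z$, meeting $U$ and regular at $x$, on which $t_i$ has order one and the other $t_j$ have order at least two. Let $R$ be the strict henselization of $\cO_{Z,x}$. The pullback of $\psi$ to $\tilde Z\times_XU$ extends to a character of $\tilde Z$, namely the pullback of $\chi$. Hence $\psi$ is trivial over the fraction field of $R$, and since $Y\to X$ is finite, $\Spec R\to X$ lifts to $Y$. After translation by the Galois group the lift sends the closed point to $y$. We obtain a local $\cO_{X,x}$-homomorphism $\cO_{Y,y}\to R$.

Now suppose $\sum_j b_jt_j\in\m_y^2$ with $b_j\in\cO_{Y,y}$. In $R$ this gives $b_it_i\in\m_R^2$, so $b_i\in\m_y$. As $i$ was arbitrary, the $t_j$ are linearly independent in the $d$-dimensional space $\m_y/\m_y^2$, and therefore generate $\m_y$. The residue fields are finite, so the claim follows.

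The regular locus of $Y$ is open and contains all points of codimension at most one. The ramification locus is closed and meets it in no closed point, hence not at all. By Proposition~\ref{Purity} the morphism $Y\to X$ is \'etale, so $\psi$ extends to $X$. Finally, every $x\in|X|$ is a regular point of a curve $Z$ meeting $U$, and Corollary~\ref{Det} for $\tilde Z$ gives $\chi(x)=\psi(x)$.
\end{proof}

\subsection{Vanishing on one Frobenius class}\mbox{}\\
For $g=1$ the following is close to the isomorphism theorem of \cite[Section 6]{Kerz}. We shall need it for arbitrary $g$.

\begin{prop}[Splitting]\label{Split}
Let $\chi$ be admissible on $X$. Let $U\subset X$ be dense and open, let $\theta:\pi_1(U)\to G$ be a finite quotient and let $g\in G$. Assume that $\chi(x)=0$ for all $x\in|U|$ such that $\kk(x)$ is a prime field and $\theta(\Frob_x)$ is conjugate to $g$. Then $\chi$ is a character.
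\end{prop}

\begin{proof}
We may assume that $U$ is affine and smooth over $\Z$. Call a locally closed horizontal global curve $D\subset U$ \emph{good} if $\pi_1(D)\to G$ is surjective. For such a curve apply Proposition~\ref{Cheb} to the image of
\[
(\theta,\chi|_D):\pi_1(D)\lr G\times\QZ .
\]
It shows that the character $\chi|_D$ vanishes on the preimage of $g$ in $\pi_1(D)$. A homomorphism which vanishes on a coset of a subgroup vanishes on that subgroup. So there is a homomorphism $\lambda_D:G\to\QZ$ with
\[
\chi(x)=\lambda_D(\theta(\Frob_x))\qquad\text{for all }x\in|D|.
\]

By Propositions~\ref{Approx} and~\ref{Cheb} there is a finite set $S\subset|U|$ whose Frobenius elements meet every conjugacy class of $G$. All good curves containing $S$ have the same $\lambda_D=\lambda$, since it is determined by $\chi|_S$. By Proposition~\ref{Approx} every $x\in|U|$ lies on such a curve. Hence $\chi|_U=\lambda\circ\theta$, and Proposition~\ref{Ext} applies.
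\end{proof}

\begin{coro}[Descent]\label{Desc}
Let $f:X'\to X$ be an \'etale morphism of arithmetic schemes and let $\chi$ be admissible on $X$. If $f^*\chi$ is a character, so is $\chi$.
\end{coro}

\begin{proof}
Passing to a covering of $X'$ we may assume $f^*\chi=0$. Choose a Galois covering of a dense open $U\subset X$ which factors through $X'$. A point $x\in|U|$ with trivial Frobenius in this covering lifts to $X'$ with the same residue field, so $\chi(x)=0$. Apply Proposition~\ref{Split} with $g=1$.
\end{proof}

\section{Katz--Lang finiteness}\label{SecFin}

\begin{lem}\label{Fin}
For an elementary fibration $X\to W$ the group $K(W)$ is finite.
\end{lem}

\begin{proof}
Let $w\in|W|$ have residue characteristic $p$. For $n$ prime to $p$ the maps
\[
K(W)[n]\lr K(W[1/n])[n]\lr K(w)[n]
\]
are injective, the second by Proposition~\ref{BC}. The group $C(X_w)$ is generated by $1_{s(w)}$ and its degree zero part, so by Proposition~\ref{CFT} the prime-to-$p$ part of $K(w)$ is finite. Hence so is that of $K(W)$. As $W$ is flat over $\Z$, we can do this for two different primes $p$.
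\end{proof}

\begin{coro}\label{Curve}
On every arithmetic scheme $X$ there is a horizontal curve $Z$ such that $H(X)\to H(\tilde Z)$ has finite kernel.
\end{coro}

\begin{proof}
This is clear if $\dim X=1$. Otherwise take $X'$ and $W$ as in Proposition~\ref{ElFib}. Both $H(X)\to H(X')$ and $s^*:H(X')\to H(W)$ have finite kernel. Choose a curve on $W$ by induction and let $Z$ be the closure of its image in $X$.
\end{proof}

\section{Existence Theorem}

\begin{theo}[Existence]\label{Ex}
Every admissible function $\chi$ on an arithmetic scheme $X$ is a character.
\end{theo}

\begin{proof}
We use induction on $\dim X$. In dimension one there is nothing to prove. If $\dim X>1$ we may assume, by Proposition~\ref{ElFib} and Corollary~\ref{Desc}, that there is an elementary fibration $\pi:X\to W$ with section $s$. By induction $s^*\chi$ is a character. Subtracting $\pi^*s^*\chi$ from $\chi$ we achieve $s^*\chi=0$. The restriction $\chi_w$ of $\chi$ to the fibre over any $w\in|W|$ then lies in $K(w)$.

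The $\ell$-primary components of $\chi$ are admissible and vanish on $s$. If all of them are characters, they lie in the finite group $K(W)$, so almost all are zero and $\chi$ is a character. We may therefore assume that $\chi$ takes values in $\Q_\ell/\Z_\ell$.

By Corollary~\ref{Desc} we are free to replace $W$ by any arithmetic scheme \'etale over it, pulling back $X$, $s$ and $\chi$. Make $\ell$ invertible on $W$ and fix any point $w_0\in|W|$. In each of the base changes below, $w_0$ is replaced by a point above it.

\medskip\noindent
{\bf 1st step: one fibre.}
Let $n>1$ be a power of $\ell$ with $n\chi_{w_0}=0$. After a finite \'etale base change the sheaf $\cK_n$ of Proposition~\ref{BC} is constant. Then $K(W)[n]\to K(w)[n]$ is bijective for every $w\in|W|$. Subtracting an element of $K(W)[n]$ from $\chi$ we achieve
\[
\chi_{w_0}=0 .
\]
Choose a basis $\alpha_1,\dots,\alpha_r$ of the $\mathbb{F}_\ell$-vector space $K(W)[\ell]$. It restricts to a basis of $K(w)[\ell]$ for every $w\in|W|$. All of this remains true after further base changes.

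\medskip\noindent
{\bf 2nd step: test sections.}
We claim that after an \'etale base change there are sections $s_1,\dots,s_r$ of $\pi$ with
\begin{equation}\label{test}
\alpha_i(s_j(w_0))\ne0\iff i=j\qquad(1\le i,j\le r).
\end{equation}
Let $\alpha_0$ be the character $x\mapsto[\kk(x):\kk(w_0)]/\ell$ of $X_{w_0}$. It is non-zero at $s(w_0)$, where the other $\alpha_i$ vanish. So $\alpha_0,\dots,\alpha_r$ are linearly independent on $X_{w_0}$ and define a surjection $\pi_1(X_{w_0})\to(\Z/\ell)^{r+1}$. By Proposition~\ref{Cheb} there are closed points $x_1,\dots,x_r$ of $X_{w_0}$ such that $\alpha_i(x_j)\ne0$ exactly for $i\in\{0,j\}$.

As $\alpha_0(x_j)\ne0$, the fields $\kk(x_j)$ lie in a common extension $k'$ of $\kk(w_0)$ of degree prime to $\ell$. Make an \'etale base change with residue field $k'$ at $w_0$, and replace each $x_j$ by a $k'$-rational point above it. This multiplies $\alpha_i(x_j)$ by an integer prime to $\ell$. Since $\pi$ is smooth, Hensel's lemma extends these rational points to sections $s_j$ over an \'etale neighborhood of $w_0$ with the same residue field. This proves \eqref{test}.

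\medskip\noindent
{\bf 3rd step: one Frobenius class.}
By induction the functions $s_j^*\chi$ are characters of $W$. Together with the $s_j^*\alpha_i$ they define a homomorphism
\[
\theta=(s_j^*\chi,\ s_j^*\alpha_i)_{1\le i,j\le r}:\ \pi_1(W)\lr(\QZ)^{r+r^2}
\]
with finite image $G$. Put $g=\theta(\Frob_{w_0})$.

\medskip\noindent
{\bf Claim.} If $w\in|W|$ and $\theta(\Frob_w)=g$, then $\chi_w=0$.

\medskip
The assumption says that
\[
\chi(s_j(w))=\chi(s_j(w_0))=0\qquad\text{and}\qquad\alpha_i(s_j(w))=\alpha_i(s_j(w_0)).
\]
Suppose $\chi_w\ne0$. Its order is a power of $\ell$, so some multiple $\beta$ of $\chi_w$ has order exactly $\ell$. Write $\beta=\sum_{i=1}^r c_i\alpha_i$ in $K(w)[\ell]$ with $c_i\in\mathbb{F}_\ell$. Evaluating at $s_j(w)$ and using \eqref{test} we get $c_j=0$ for every $j$. This contradiction proves the claim.

Because of the section, $\pi_1(X)\to\pi_1(W)\to G$ is surjective. Let $x\in|X|$ be a point with prime residue field whose Frobenius maps to $g$. Then $w=\pi(x)$ has the same residue field, so $\theta(\Frob_w)=g$, and $\chi(x)=0$ by the claim. By Proposition~\ref{Split}, $\chi$ is a character.
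\end{proof}

\begin{rem}
Testing an $\ell$-primary object on finitely many points which were chosen modulo $\ell$ is familiar from the Faltings--Serre method. Here it is what makes a bound on the orders of the $\chi_w$ unnecessary.
\end{rem}

\section{The Class Group}\label{SecClass}

\noindent We recall Wiesend's definitions. The idele group of an arithmetic scheme $X$ is
\[
I(X)=\bigoplus_{x\in|X|}\Z\cdot1_x\ \oplus\ \bigoplus_{Z}\ \bigoplus_{v\in\tilde Z_\infty}\kk(Z)_v^\times ,
\]
where $Z$ runs through the curves on $X$. There are countably many summands. The topology is that of the direct sum, i.e.\ the finest group topology for which the inclusions of the summands are continuous. In particular a subgroup is open if and only if it meets every summand in an open subgroup.

For each $Z$ there is a continuous map $I(\tilde Z)\to I(X)$. It is the identity on the local fields, and it sends $1_y$ to $[\kk(y):\kk(x)]\,1_x$ if $y$ lies over $x$.

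\begin{defi}
The class group $C(X)$ is the topological quotient of $I(X)$ by the sum of the images of the maps $\kk(Z)^\times\to I(\tilde Z)\to I(X)$.
\end{defi}

Define $I(X)\to\p(X)$ by $1_x\mapsto\Frob_x$ and, on $\kk(Z)_v^\times$, by $\rho_{\tilde Z}$ followed by $\p(\tilde Z)\to\p(X)$. The induced map on $I(\tilde Z)$ factors through $\rho_{\tilde Z}$ and so kills $\kk(Z)^\times$. We obtain the continuous reciprocity map $\rho:C(X)\to\p(X)$.

\begin{prop}\label{Dual}
Composition with $\rho$ is a bijection $H(X)\to C(X)^\vee$.
\end{prop}

\begin{proof}
It is injective by Corollary~\ref{Det}. Let $\lambda\in C(X)^\vee$ and put $\chi(x)=\lambda(1_x)$. By Proposition~\ref{CFT}(i) the pullback of $\lambda$ to $C(\tilde Z)$ is $\psi_Z\circ\rho_{\tilde Z}$ for some $\psi_Z\in H(\tilde Z)$. As a function on $|\tilde Z|$, the character $\psi_Z$ is the pullback of $\chi$. So $\chi$ is admissible, and $\chi\in H(X)$ by Theorem~\ref{Ex}. Now $\lambda$ and $\chi\circ\rho$ agree on the elements $1_x$ and on the images of the groups $C(\tilde Z)$, and these generate $C(X)$.
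\end{proof}

\begin{lem}[cf.\ {\cite[Lemma 4.2]{Kerz}}]\label{Sep}
Let $B$ be a closed subgroup of the Hausdorff group $Q=C(X)/C(X)^0$. The elements of $Q^\vee$ which vanish on $B$ separate the points of $Q/B$.
\end{lem}

\begin{proof}
Homomorphisms to $\QZ$ separate the points of any discrete abelian group. So it suffices to show that every neighborhood $O_0$ of zero in $Q$ contains an open subgroup. Choose neighborhoods $O_n$ of zero with $O_n+O_n\subset O_{n-1}$, and number the summands of $I(X)$ as $A_1,A_2,\dots$. The map $A_n\to Q$ kills $A_n^0$, and in $A_n/A_n^0$ the open subgroups form a neighborhood base of zero. Hence some open subgroup $V_n\le A_n$ maps into $O_n$. The image of $\bigoplus_n V_n$ is an open subgroup of $Q$ contained in $\bigcup_n(O_1+\dots+O_n)\subset O_0$.
\end{proof}

\section{Fundamental theorems}

\noindent The next two results together are the theorem of the introduction.

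\begin{theo}\label{Main}
For every arithmetic scheme $X$ the map $\rho$ induces an isomorphism of topological groups $C(X)/C(X)^0\to\p(X)$.
\end{theo}

\begin{proof}
As $\p(X)$ is totally disconnected, $\rho$ factors through $Q=C(X)/C(X)^0$, and $H(X)=Q^\vee$ by Proposition~\ref{Dual}. Therefore $Q\to\p(X)$ has dense image, and by Lemma~\ref{Sep} with $B=0$ it is injective. It remains to show that $Q$ is compact.

Take $Z$ as in Corollary~\ref{Curve} and let $B$ be the image of $C(\tilde Z)$ in $Q$. By Proposition~\ref{CFT}(ii) it is compact, hence closed. The elements of $Q^\vee$ vanishing on $B$ form the finite group $\ker[H(X)\to H(\tilde Z)]$. By Lemma~\ref{Sep} the group $Q/B$ embeds into the dual of this finite group. So $Q$ is compact.
\end{proof}

\begin{theo}\label{Div}
If the arithmetic scheme $X$ is proper over an open subscheme of $\Spec\cO_F$ for a number field $F$, then $C(X)^0$ is the maximal divisible subgroup of $C(X)$.
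\end{theo}

\begin{proof}
Put $P=\p(X)$. As $P$ is profinite we have $\bigcap_m mP=0$, so every divisible subgroup of $C(X)$ lies in $\ker\rho=C(X)^0$. We must show that $C(X)^0$ is divisible.

All vertical curves on $X$ are proper, so only local fields of characteristic zero occur in $I(X)$. In such a field the non-zero $m$-th powers form an open subgroup. Hence $mC(X)$ is open for every $m\ge1$, and in particular it contains $C(X)^0$. By Theorem~\ref{Main} the subgroups $mP$ are open too. Thus each pro-$\ell$ part of $P$ is a finitely generated $\Z_\ell$-module, and $P[n]$ is finite for every $n$.

Let $c\in C(X)^0$ and $n\ge1$. Since $P[n]$ is finite there is an $m$ with $P[n]\cap mP=0$. Write $c=nmb$ with $b\in C(X)$. Then $\rho(mb)\in P[n]\cap mP=0$. So $c=n\cdot mb$ with $mb\in C(X)^0$.
\end{proof}

\begin{rem}
Wiesend's finiteness theorem, that every open subgroup of $C(X)$ has finite index, is here a consequence of Theorem~\ref{Main} and not a step in its proof. Beyond the theorem of the introduction, Kerz \cite[Section 5]{Kerz} shows that $C(X)^0$ is divisible also for normal $X$ with proper vertical curves. Our argument uses Theorem~\ref{Main} and so needs $X$ to be regular.
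\end{rem}

\end{document}
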